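\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\RR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{Infinite partial sumsets in the primes: below the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Ziegler found increasing sequences $(a_i)$, $(b_j)$ with $a_i+b_j$ prime for $i<j$. We show unconditionally that one can also make $a_i+b_j$ prime for a proportion at least $\delta_j$ of all $i$, for every $j$, where $\delta_j<1$ is any prescribed sequence tending to zero. For a sequence not tending to zero, this assertion is equivalent to the existence of a full infinite sumset in the primes. We also obtain partial sumsets that close up into a cycle of length three or four.
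\end{abstract}

\maketitle

\section{Introduction}

Settling a conjecture of Erd\H{o}s, Moreira, Richter and Robertson \cite{mrr} showed that every subset of $\N=\{1,2,\dots\}$ of positive upper density contains the sum of two infinite sets. The analogue for the set $\PP$ of primes is open; see \cite[Conjecture 4.1]{kmrr}.

\begin{conjecture}[Infinite sumsets in the primes]\label{conj}
There are infinite sets $A,B\subset\N$ with $A+B\subset\PP$.
\end{conjecture}

Granville \cite{granville} derived this from the prime tuples conjecture. To describe what is known unconditionally, we borrow some terminology from \cite{tz}.

\begin{definition}[Admissible and prime-producing sets]
A finite set $S$ of integers is \emph{admissible} if for no prime $p$ does it meet every class modulo $p$. It is \emph{prime-producing} if $n+S\subset\PP$ for infinitely many $n$.
\end{definition}

Following the work of Zhang \cite{zhang}, Maynard \cite{maynard} proved that for every $m$ there is a $K$ such that each admissible set of size $K$ has a prime-producing subset of size $m$. Thus Conjecture \ref{conj} holds if $B$ is only required to have $m$ elements. Tao and Ziegler \cite{tz} made both sets infinite, at the price of half of the sums: they found increasing sequences with $a_i+b_j$ prime for all $i<j$. Li and Su \cite{ls} deduced a variant with one of the sequences in $\PP-1$.

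View the sums $a_i+b_j$ as a table with rows $i$ and columns $j$. The theorem of Tao and Ziegler provides only finitely many primes in each column. Our main result keeps all the primes above the diagonal, and allows infinitely many more to be prescribed in every column.

\begin{theorem}[Primes below the diagonal]\label{main}
Partition $\N$ into consecutive finite intervals $L_1,L_2,\dots$, and let $f\colon\N\to\N$ be any function. Then there are natural numbers $a_1<a_2<\dots$ and $b_1<b_2<\dots$ such that $a_i+b_j$ is prime whenever
$$ i<j\quad\text{or}\quad j\in L_{f(i)}.$$
\end{theorem}

\begin{corollary}[A positive proportion of every column]\label{density}
Let $\delta_1,\delta_2,\ldots\in(0,1)$ tend to zero, arbitrarily slowly. Then there are natural numbers $a_1<a_2<\dots$ and $b_1<b_2<\dots$ such that $a_i+b_j$ is prime whenever $i<j$, and such that for every $j$
$$ \liminf_{n\to\infty}\frac1n\#\{i\le n: a_i+b_j\in\PP\}\ge\delta_j.$$
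\end{corollary}

\begin{proof}
Put $d_1=\max_j\delta_j$ and $d_l=2^{1-l}(1-d_1)$ for $l\ge2$, so that $\sum_l d_l=1$. Choose the intervals so that $\delta_j\le d_l$ for $j\in L_l$. Choose $f$ so that each $f^{-1}(l)$ has density $d_l$, and apply Theorem \ref{main}.
\end{proof}

The range of sequences in Corollary \ref{density} is the largest that can be obtained without proving Conjecture \ref{conj}: for any sequence $(\delta_j)$ in $(0,1)$ that does not tend to zero, the conclusion is equivalent to the conjecture (Proposition \ref{sharp}). We do not prove the conjecture itself.

Our second result strengthens the theorem of Tao and Ziegler in another way. Call $r$ a \emph{period} if there are natural numbers $x_1<x_2<\dots$ such that
$$ x_i+x_j+1\in\PP\quad\text{whenever } i<j \text{ and } j-i\equiv1\pmod r.$$
Any period gives their theorem, with $a_i=x_{ri}+1$ and $b_j=x_{rj+1}$. Conjecture \ref{conj} says precisely that $2$ is a period.

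\begin{theorem}[Short periods]\label{periods}
At least one of $3$ and $4$ is a period. Also, $6$ is a period.
\end{theorem}

Taking $r=6$, $a_i=x_{2i-1}+1$ and $b_j=x_{2j}$, we get a table in which the primes have lower density at least $1/3$ in every row and in every column.

Both proofs start from the strategy of \cite{tz}. The Maynard sieve supplies a measure on large integers $n$ under which, for each of many finite blocks $H_i$, the set $n+H_i$ contains a prime with probability bounded below. One then passes to a limit.

The new point in Theorem \ref{main} is that this measure can be taken to be uniform on a set that is \emph{itself prime-producing}. We cannot control which sets Maynard's theorem produces. However, being prime-producing is invariant under translation, and we show that almost every tuple has a translate that can replace the sieve measure. The abundance of prime-producing tuples was studied in \cite{gkkl}. The sieve has been combined with exponential sums in \cite{ms,pan,st}, and our correlation estimate is in the spirit of Green and Tao \cite{gt}.

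For Theorem \ref{periods} the size of the probability matters, and we obtain any constant below $3/10$. In the corresponding statements for finitely many blocks, the constants $1/8$, $1/4$ and $1/3.99$ are due to Banks, Freiberg and Maynard \cite{bfm}, Pintz \cite{pintz} and Merikoski \cite{merikoski} respectively. We gain by bounding the variance of a linear sieve majorant with sums of Kloosterman sums, as Matom\"aki \cite{matomaki} did for almost primes in very short intervals.

Sections \ref{main-sec} and \ref{walk-sec} reduce the theorems to two sieve statements, which are proved in Sections \ref{sieve-sec}--\ref{di-sec}.

\subsection{Notation}

We write $s\ (Q)$ for a residue class, $e(x)=e^{2\pi ix}$, and $d\sim D$ for $D<d\le2D$. The letter $p$ denotes a prime, $\varphi$ and $\tau$ are the totient and divisor functions, and $\gamma_0$ is Euler's constant. The notation $o(1)$ refers to $N\to\infty$. Implied constants may depend on everything that is held fixed in this limit, except that those in $O(\eps)$, $O(\eps^2)$ and $O(\sqrt\eps)$ are absolute.

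\section{Proof of Theorem \ref{main}}\label{main-sec}

Let $J_1,J_2,\dots$ be natural numbers. A \emph{block system} consists of disjoint sets $H_1,\dots,H_I\subset\N$ with $|H_i|=J_i$, together with a class $s\ (Q)$. Writing $H=\bigcup_iH_i$, we require $Q$ to be squarefree, divisible by every prime $p\le|H|$, and coprime to $s+h$ for every $h\in H$. We say that $n$ \emph{hits} $H_i$ if $n+H_i$ contains a prime. The following is proved in Section \ref{sample-sec}.

\begin{proposition}[Prime-producing samples]\label{sample}
There are $c_0>0$ and a sequence $(J_i)$ with the following property. For every block system and every sufficiently large $m$, there are prime-producing sets $S\subset s\ (Q)$ of size $m$, with $\min S$ arbitrarily large, such that each block is hit by at least $c_0m$ elements of $S$.
\end{proposition}

In this section and the next we work in the Cantor space $2^\N$, and write
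$$ \Pi(n)=\{a\in\N:a+n\in\PP\},\qquad E_i=\{A\in2^\N:A\cap H_i\ne\emptyset\}.$$
The sets $E_i$ are clopen. We let $Q_i$ be the product of the primes up to $i+J_1+\dots+J_i$. We often use Fatou's lemma in the following form, which underlies Bergelson's intersectivity lemma \cite{berg}: if each event in a sequence has probability at least $c$, then with probability at least $c$ infinitely many of them occur.

Fix a function $\ell\colon\N\to\N$ with $\ell(i)\le i$ that takes every value infinitely often. We construct classes $s_i\ (Q_i)$, prime-producing sets $S_i$ and blocks $H_i$, starting from $s_1=1$. At the start of step $i$ we assume that $(s_i+h,Q_i)=1$ for all $h$ in the earlier blocks, and that
$$ N_{i,j}=\{a\in\N:a+S_j\subset\PP,\ (a+s_i,Q_i)=1\}$$
is infinite for each $j<i$.

Apply Proposition \ref{sample} to $H_1,\dots,H_{i-1}$ and $s_i\ (Q_i)$ to obtain $S_i$, of size at least $i$ and lying to the right of $S_{i-1}$. (For $i=1$ take $S_1=\{1\}$.) As $S_i$ is prime-producing and lies in $s_i\ (Q_i)$, the set $N_{i,i}$ is also infinite. Let $H_i$ consist of $J_i$ elements of $N_{i,\ell(i)}$ lying to the right of the earlier blocks.

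For each $j\le i$, choose a class $z_j\ (Q_{i+1})$ containing infinitely many elements of $N_{i,j}$. Lift $s_i$ to a class $s_{i+1}\ (Q_{i+1})$ which, modulo each prime $p\mid Q_{i+1}/Q_i$, differs from every $-z_j$ and from $-h$ for every $h\in H_1\cup\dots\cup H_i$. This excludes fewer than $p$ classes, so it is possible, and the induction continues.

Let $\mu_j$ be the image under $\Pi$ of the uniform measure on $S_j$. Then $\mu_j(E_i)\ge c_0$ for $i<j$. Along some infinite set $\mathcal K$ of indices, $\mu_j$ converges weakly to a probability measure $\mu$, and $\mu(E_i)\ge c_0$ for all $i$.

Let $G_j$ be the event that $E_i$ occurs for infinitely many $i$ with $\ell(i)=j$. By Fatou's lemma, $\mu(G_j)\ge c_0$. By a second application, some $A$ in the support of $\mu$ lies in $G_j$ for all $j$ in an infinite set $\mathcal K'\subset\mathcal K$. This set $A$ has two properties.
\begin{itemize}
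\item[(a)] If $j\in\mathcal K'$, then $a+S_j\subset\PP$ for infinitely many $a\in A$.
\item[(b)] If $A'\subset A$ is finite, then $\#\{b\in S_j:A'+b\subset\PP\}\to\infty$ as $j\to\infty$ in $\mathcal K'$.
\end{itemize}
Property (a) holds because $A\in G_j$. For (b), the supersets of $A'$ form a clopen neighbourhood of $A$. Its $\mu_j$-measure therefore has a positive limit along $\mathcal K$, while $|S_j|\to\infty$.

We now choose the two sequences one interval at a time, together with indices $k_1<k_2<\dots$ in $\mathcal K'$. At stage $l$, first choose the $a_i$ with $i\in L_l$ from $A$, keeping the sequence increasing. When $f(i)<l$, use (a) to ensure that $a_i+S_{k_{f(i)}}\subset\PP$. Then use (b) to choose $k_l$, and increasing elements $b_j\in S_{k_l}$ for $j\in L_l$, such that $a_i+b_j$ is prime for all $i\in L_1\cup\dots\cup L_l$.

Suppose that $i\in L_l$ and $j\in L_{l'}$. If $l'\ge l$, then $a_i+b_j$ is prime by the choice of $b_j$. If $l'=f(i)<l$, it is prime by the choice of $a_i$. This proves Theorem \ref{main}, subject to Proposition \ref{sample}.

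\section{Periods and closed walks}\label{walk-sec}

The sieve input for Theorem \ref{periods} is as follows. It is proved in Section \ref{di-sec}.

\begin{proposition}[Hitting probability $3/10$]\label{three}
For each $c<3/10$ there is a sequence $(J_i)$ with the following property. For every block system and all large $N$, there is a probability measure on the integers of $[N,2N]$ in $s\ (Q)$ under which each block is hit with probability at least $c$.
\end{proposition}

We also need a fact about directed graphs, in which loops and opposite edges are allowed. Sharper degree conditions of this kind are studied in \cite{cmno,gjk}; we give a short proof of what we use. The first part follows the induction of Caccetta and H\"aggkvist \cite{ch}.

\begin{lemma}[Closed walks]\label{walks}
A directed graph on $n\ge1$ vertices with all outdegrees at least $5n/17$ has a closed walk of length $3$ or $4$, and a closed walk of length $6$.
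\end{lemma}

\begin{proof}
Put $c=5/17$. A smallest counterexample to the first claim has no closed walk of length at most $4$. The out-neighbourhood $U$ of a vertex $x$ is then a nonempty proper subset, so some vertex of $U$ has fewer than $c|U|$ out-neighbours in $U$. Hence at least
$$ |U|+cn-c|U|\ge(2c-c^2)n>n/2$$
vertices can be reached from $x$ in one or two steps. As this holds for all $x$, two vertices reach each other in this way, a contradiction.

Suppose next that there is no closed walk of length $6$, and hence none of length $2$ or $3$. The transition matrix of the simple random walk has squared Hilbert--Schmidt norm at most $17/5$. Discard one copy of its eigenvalue $1$. By Schur's inequality and the vanishing of the traces, the other eigenvalues satisfy $|\lambda|\le1$ and
$$ \sum|\lambda|^2\le2.4,\qquad\sum\lambda^2=\sum\lambda^3=\sum\lambda^6=-1.$$
Write $v=|\lambda|^2$, $x=\Re\lambda^3$ and $\Phi(v)=v^3-v/2+1/8$. Then
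$$ \Re(\lambda^3+\lambda^6)=x+2x^2-v^3\ge-v/2-\Phi(v).$$
Call $\lambda$ \emph{large} if it is non-real and $v>1/2$. For the other eigenvalues the term $\Phi(v)$ may be omitted. Indeed, if $\lambda$ is real or $|\lambda|^3\le1/4$, the left side is at least $-v(|\lambda|-|\lambda|^4)\ge-v/2$. In the remaining case $1/3\le v\le1/2$, and there $\Phi(v)\le0$.

Summing, we find that $\Phi(v)$ has total at least $0.8$ over the large eigenvalues. These form at most two conjugate pairs. With two pairs we would have $v<0.7$ for both, and $4\Phi(0.7)<0.8$. So there is exactly one pair $\lambda_0,\bar\lambda_0$, and $\Phi(v_0)\ge0.4$ forces $v_0=|\lambda_0|^2>0.89$.

The remaining eigenvalues have $\sum|\lambda|^2<0.62$. Thus $u=\Re\lambda_0^2$ satisfies $|2u+1|<0.62$, so $-0.81<u<0$, and
$$ \Re\lambda_0^6=|u|(3v_0^2-4u^2)>-0.25.$$
The sum of all the sixth powers therefore exceeds $-0.5-0.62^3>-1$, a contradiction.
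\end{proof}

We now prove Theorem \ref{periods}. Take $(J_i)$ from Proposition \ref{three} with $c=0.299$. List the finite subsets of $\N$ as $T_1,T_2,\dots$, each occurring infinitely often. We construct blocks $H_i$ and nested classes $s_i\ (Q_i)$, starting from $s_1=1$, such that $Q_i$ is coprime to $2s_i-1$ and to $s_i+h$ for all $h$ in the earlier blocks.

At step $i$, let $H_i$ consist of $J_i$ integers $x\equiv s_i-1\ (Q_i)$, larger than $i$ and than all elements of earlier blocks. If infinitely many $x$ in this class satisfy $T_i\subset\Pi(x+1)$, choose $H_i$ from among these. Then $H_1,\dots,H_i$ and $s_i\ (Q_i)$ form a block system. We can lift $s_i$ to a suitable $s_{i+1}$, since at most $1+J_1+\dots+J_i<p$ classes are excluded modulo each new prime $p$.

Apply Proposition \ref{three} to the $I$th system with some $N\ge I$, and push the measure forward by $\Pi$. Let $\mu$ be a weak limit point as $I\to\infty$, so that $\mu(E_i)\ge c$ for all $i$. Define a Borel relation on $2^\N$ by writing $A\to A'$ if for every $l$ there is an $x\in A'$ with
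$$ x>l\quad\text{and}\quad A\cap[1,l]\subset\Pi(x+1).$$
We claim that
\begin{equation}\label{outdeg}
\mu(\{A':A\to A'\})\ge c\quad\text{for every $A$ in the support of $\mu$.}
\end{equation}
For each $l$ choose $i(l)\ge l$ with $T_{i(l)}=A\cap[1,l]$. The supersets of $T_{i(l)}$ form a clopen set of positive measure. Hence infinitely many $n\equiv s_{i(l)}\ (Q_{i(l)})$ satisfy $T_{i(l)}\subset\Pi(n)$, and so $T_{i(l)}\subset\Pi(x+1)$ for all $x\in H_{i(l)}$. It follows that $A\to A'$ whenever $A'\in E_{i(l)}$ for infinitely many $l$. Fatou's lemma now gives \eqref{outdeg}.

Sample a large number of points independently from $\mu$. Since $c>5/17$, Hoeffding's inequality and \eqref{outdeg} show that the resulting directed graph satisfies the hypothesis of Lemma \ref{walks} with positive probability.

It remains to see that the length $r$ of a closed walk is a period. Write the walk as $A_j\to A_{j+1}$, with indices modulo $r$. Put $x_0=1$, and successively choose $x_j\in A_{j+1}$ with $x_j>x_{j-1}$ and $A_j\cap[1,x_{j-1}]\subset\Pi(x_j+1)$. If $1\le i<j$ and $j\equiv i+1\ (r)$, then $x_i\in A_j$, and so $x_i+x_j+1$ is prime. This proves Theorem \ref{periods}, subject to Proposition \ref{three}.

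\section{The Maynard sieve}\label{sieve-sec}

Both propositions use the weights of \cite{maynard}, with the sieve level shared among the blocks as in \cite{tz}. Fix a sufficiently small $\eps>0$, and put $\eta=\eps^2/100$.

We first choose the block sizes. For $0<a<1/2$ let $g(t)=\alpha t^{-1}1_{[a,1/2]}(t)$, with $\alpha>0$ such that $\int g^2=1$. As $a\to0$ we have $\int tg^2\to0$ and $(\int g)^2/\int tg^2=\log(1/(2a))\to\infty$. So we can choose such functions $g_i$, and integers $J_i$, for which
\begin{equation}\label{sizes}
J_i\int tg_i^2\le\frac{\eps}{2^i},\qquad M_i:=J_i\theta_i\ge\frac{4^{1/\eta}}{\eps\eta},\qquad\text{where }\theta_i:=\Big(\int g_i\Big)^2.
\end{equation}

Fix a block system and put $k=|H|$. On $[0,\infty)^H$ define
$$ F(t)=1_{\sum_ht_h\le1}\prod_{i\le I}\prod_{h\in H_i}g_i(t_h),\qquad\mathcal I_T=\int\Big(\int F\,dt_T\Big)^2dt_{H\setminus T}\quad(T\subset H).$$
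If the $t_h$, $h\in H_i$, are independent with densities $g_i^2$, then $\sum_ht_h\le1/2$ with probability at least $1-2\eps$, by Markov's inequality. Each $g_i$ vanishes beyond $1/2$. Therefore, for $T\subset H_i$,
\begin{equation}\label{integrals}
\mathcal I_T\le\theta_i^{|T|},\qquad\text{and}\qquad\mathcal I_T\ge(1-2\eps)\theta_i^{|T|}\quad\text{if }|T|\le1.
\end{equation}

Let $N$ be large, put $w=\log\log\log N$ and $y=N^\eta$, and set
$$ W=\prod_{p\le w}p,\qquad B=\frac{\varphi(W)}W\log y,\qquad V=\prod_{w<p\le y}\Big(1-\frac1p\Big).$$
By Mertens' theorem, $BV\to e^{-\gamma_0}$. Lift $s$ to a class modulo $W$ with $(s+h,W)=1$ for all $h\in H$. The elements of $H$ are distinct modulo each $p>w$.

Let $\RR$ be the set of divisors of $\prod_{w<p\le y}p$, and let $\E$ denote the average over $n$ modulo this product. Call $n$ \emph{rough} if it is coprime to this product, and let $\rho$ be the indicator of the rough numbers. For $r\in\RR$ and $w\le z\le y$ put
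$$ \xi_r(n)=\prod_{p\mid r}\frac{1-p1_{p\mid n}}{p-1},\qquad\varrho_z(n)=\prod_{w<p\le z}\frac{p1_{p\nmid n}}{p-1}.$$
Note that $\E\xi_p=0$ and $\E\xi_p^2=1/(p-1)$.

\begin{lemma}[Approximate independence]\label{indep}
Fix $l'\ge l\ge0$. Let $h_1,\dots,h_{l'}$ be any integers, let $\gamma=O(1)$ be a real function on $\RR^l$, and put
$$ v(n)=B^{-l}\Big(\sum_{\mathbf r\in\RR^l}\gamma(\mathbf r)\prod_{j\le l}\xi_{r_j}(n+h_j)\Big)^2\prod_{l<j\le l'}\varrho_z(n+h_j).$$
Then
$$ \E v=\bar v+O(e^{O(\kappa)}-1),\qquad\text{where}\quad\bar v:=B^{-l}\sum_{\mathbf r}\frac{\gamma(\mathbf r)^2}{\varphi(r_1)\cdots\varphi(r_l)}.$$
Here $\kappa$ is $1/w$ plus the sum of $1/p$ over the primes $w<p\le y$ modulo which two of the $h_j$ coincide.
\end{lemma}

\begin{proof}
Expand the square. A pair $\mathbf r,\mathbf r'$ is specified by giving, for each $p$, the sets $U=\{j:p\mid r_j\}$ and $U'=\{j:p\mid r'_j\}$. The average of the corresponding term is $\gamma(\mathbf r)\gamma(\mathbf r')\prod_pe_p(U,U')$, where $e_p=\E\prod_j\phi_j(n+h_j)$ and each $\phi_j$ is one of $1,\xi_p,\xi_p^2,1+\xi_p$. Replacing $e_p$ by
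$$ e_p^*=\prod_j\E\phi_j=1_{U=U'}(p-1)^{-|U|}$$
gives exactly $\bar v$.

Each $\phi_j$ is a bounded linear combination of $1$ and $1_{p\mid n}$. In the resulting expansions of $e_p$ and $e_p^*$, the terms with at most one indicator agree. So $\Delta_p=\sum_{U,U'}|e_p-e_p^*|$ is always $O(1/p)$, and is $O(1/p^2)$ if the $h_j$ are distinct modulo $p$. Since $\sum_{U,U'}e_p^*=(1-1/p)^{-l}$, the total error is
$$ \ll B^{-l}\Big(\prod_p\big((1-1/p)^{-l}+\Delta_p\big)-V^{-l}\Big)\le(BV)^{-l}(e^{O(\kappa)}-1).\qedhere$$
\end{proof}

Call $v$ a \emph{square weight} if it has the form in Lemma \ref{indep}, with the $h_j$ distinct elements of $H$. In that case $\bar v=O(1)$ and $\E v=\bar v+o(1)$.

For $T\subset H$ with $|T|\le2$, define
$$ \nu_T(n)=B^{-k-|T|}\Big(\sum_{\mathbf r\in\RR^H}F\Big(\Big(\frac{\log r_h}{\log y}\Big)_h\Big)\prod_{h\in T}\frac1{\varphi(r_h)}\prod_{h\notin T}\xi_{r_h}(n+h)\Big)^2.$$
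We write $\nu=\nu_\emptyset$ and $\nu_h=\nu_{\{h\}}$. Since $\xi_r=1/\varphi(r)$ on rough numbers,
\begin{equation}\label{restrict}
\nu(n)=B^{|T|}\nu_T(n)\quad\text{if $n+h$ is rough for all $h\in T$.}
\end{equation}
The sum over the $r_h$ with $h\in T$ is $O(B^{|T|})$, so $\nu_T$ is a square weight with $l=k-|T|$. The standard estimate
$$ \sum_{r\le x,\ (r,W)=1}\frac{\mu^2(r)}{\varphi(r)}=\frac{\varphi(W)}W(\log x+O(\log w))$$
shows that the measure giving mass $1/(B\varphi(r))$ to $\log r/\log y$, for $r\in\RR$ with $r\le y$, converges weakly to Lebesgue measure on $[0,1]$. As $F$ is Riemann integrable, expanding the square of the coefficients gives
\begin{equation}\label{means}
\overline{\nu_T}=\mathcal I_T+o(1).
\end{equation}

Next we bound $\rho$ from both sides. Put $\chi(r)=\max(0,1-\eps\log r/\log y)$ and
$$ \sigma(n)=\Big(\sum_{r\in\RR}\frac{\chi(r)}{\varphi(r)}\Big)^{-1}\sum_{r\in\RR}\chi(r)\xi_r(n),$$
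so that $\sigma=1$ on rough numbers. Define
$$ \nu_T^+(n)=\nu_T(n)\prod_{h\in T}B\sigma(n+h)^2,\qquad\nu_h^-(n)=\nu_{\{h\}}^+(n)\Big(1-\sum_{w<p\le y}1_{p\mid n+h}\Big).$$
By \eqref{restrict},
\begin{equation}\label{sandwich}
\nu(n)\prod_{h\in T}\rho(n+h)\le\nu_T^+(n),\qquad\nu(n)\rho(n+h)\ge\nu_h^-(n).
\end{equation}

\begin{lemma}[Majorants and minorants]\label{rough}
Let $h\in H_i$, and let $T\subset H_i$ with $|T|\le2$. Then $\nu_T^+$ is a square weight, and for large $N$,
$$ \E\nu_T^+\le(1+O(\eps))(e^{-\gamma_0}\theta_i)^{|T|},\qquad\E\nu_h^-\ge(1-O(\eps))e^{-\gamma_0}\theta_i.$$
\end{lemma}

\begin{proof}
Under the probability measure $V/\varphi(r)$ on $\RR$, the mean of $\log r$ is $\sum_{w<p\le y}(\log p)/p\le2\log y$. Hence both $\sum\chi(r)/\varphi(r)$ and $\sum\chi(r)^2/\varphi(r)$ equal $(1+O(\eps))/V$. It follows that $\nu_T^+$ is a square weight, with
$$ \overline{\nu_T^+}=(1+O(\eps))(BV)^{|T|}\,\overline{\nu_T}.$$
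With \eqref{integrals} and \eqref{means}, this gives the first bound. It also shows that $\E\nu^+_{\{h\}}=(1+O(\eps))e^{-\gamma_0}\theta_i$.

Now suppose that $p\mid n+h$. Then $\xi_p(n+h)=-1$, and $\xi_p(n+h')=1/(p-1)$ for $h'\ne h$. Substituting these values turns $\nu^+_{\{h\}}$ into a square weight whose variables are coprime to $p$. In it, the coefficients coming from $\nu_h$ are altered by $O(1/p)$, and $\chi(r)$ is replaced by $\chi(r)-\chi(pr)$, which lies between $0$ and $\eps\log p/\log y$. After dividing the coefficients by this last quantity, Lemma \ref{indep} gives, uniformly in $p$,
$$ \E\big(\nu^+_{\{h\}}1_{p\mid n+h}\big)\le\frac1p\Big(\frac{\eps\log p}{\log y}\Big)^2\big((1+O(\eps))e^{-\gamma_0}\theta_i+o(1)\big).$$
The sum of this over $p\le y$ is $O(\eps^2)\theta_i$.
\end{proof}

Finally, call $v$ a \emph{short sum} if it is a linear combination of indicators of classes to moduli $d\in\RR$ with $d\le N^{\eps/20}$, where the coefficients for each $d$ have total size $\ll\tau(d)^{O(1)}\log^{O(1)}N$. The identity $\xi_r(n)=\varphi(r)^{-1}\sum_{d\mid(r,n)}\mu(d)d$ shows that $\nu_T$, $\nu_T^+$ and $\nu_h^-$ are short sums, since their moduli are at most $y^{5/\eps}$. It also shows that they are $\ll\log^{O(1)}N\prod_h\tau(n+h)^{O(1)}$ for $n\ge1$. In each class that occurs in $\nu_h$, the number $n+h$ is coprime to the modulus.

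\section{Prime-producing samples}\label{sample-sec}

We use the Bombieri--Vinogradov theorem with an additive twist. The following is the case of linear phases in a theorem of Shao and Ter\"av\"ainen \cite{st}.

\begin{lemma}[Twisted Bombieri--Vinogradov theorem]\label{twist}
For every $A\ge2$ there is $C\ge A$ such that, with $z=\log^Cx$ and $P=\prod_{p\le z}p$, one has uniformly in real $\alpha$
$$ \sum_{d\le x^{1/5}}\max_{(a,d)=1}\Big|\sum_{\substack{n\le x\\n\equiv a\ (d)}}\Big(\Lambda(n)-\frac{dP}{\varphi(dP)}1_{(n,P)=1}\Big)e(\alpha n)\Big|\ll\frac x{\log^Ax}.$$
\end{lemma}

At the cost of a factor $\log^3x$, we may replace $dP/\varphi(dP)$ by $P/\varphi(P)$, and $\Lambda(n)$ by $\vartheta(n)=1_\PP(n)\log n$. Put
$$ \pi_h(n)=\frac{\varphi(W)}W\vartheta(n+h)\nu_h(n),\qquad\overline{\pi_h}:=\overline{\nu_h}.$$
Below, $t$ and $t'$ range over the integers of $(N,2N]$ in $s\ (W)$, and $u$ ranges over the multiples of $W$ in $(0,N]$. Averages over these ranges are written $\E_t$ and $\E_u$. Define
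$$ R_{v,v'}(t,t')=\E_u\,v(t+u)v'(t'+u).$$

\begin{lemma}[Correlations]\label{corr}
Let each of $v,v'$ be one of the functions $1,\nu,\nu_T^+,\pi_h$. Then for every fixed $m\ge2$,
$$ \E_{t,t'}|R_{v,v'}(t,t')-\bar v\,\overline{v'}|^m=o(1).$$
\end{lemma}

\begin{proof}
Let $A$ be large, and take $z$ from Lemma \ref{twist} with $x=4N$. We first prove the claim with each $\pi_h$ replaced by the square weight $\pi_h^\sharp(n)=\varrho_z(n+h)\nu_h(n)$, which has the same value of $\bar v$.

Expand the two short sums into classes modulo $d\le N^{\eps/10}$. On each class, the factors $\varrho_z$ sift out at most two residues modulo each prime up to $z$. By the fundamental lemma of the sieve \cite[Chapter 6]{fi}, the average over $u$ of each term differs from its average over a full period by $O(d^{-1}e^{-\sqrt{\log N}})$. Thus, uniformly in $t,t'$,
$$ R_{v,v'}(t,t')=\E\,v(n)v'(n+t'-t)+o(1).$$
The product on the right has the form treated in Lemma \ref{indep}, and its main term factors. Hence
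$$ R_{v,v'}(t,t')=\bar v\,\overline{v'}+o(1)+O(e^{O(\kappa)}-1),\qquad\kappa\le\frac1w+\sum_{h,h'\in H}\kappa_{h,h'},$$
where $\kappa_{h,h'}$ is the sum of $1/p$ over the primes $w<p\le y$ dividing $t'-t+h'-h$. For any fixed $C'>0$,
$$ \E_{t,t'}e^{C'\kappa_{h,h'}}\le\sum_{d\in\RR}\Big(\prod_{p\mid d}\frac{2C'}p\Big)\Big(\frac1d+O\Big(\frac WN\Big)\Big)=1+o(1).$$
By H\"older's inequality the same bound $1+o(1)$ holds for $\kappa$. Since $(e^x-1)^m\le e^{mx}-1$ for $x\ge0$, the claim follows for the modified functions.

To restore $\pi_h$, let $g$ be the restriction of $\pi_h-\pi_h^\sharp$ to the $n\equiv s\ (W)$ with $1\le n+h\le4N$. Expand $\nu_h$ as a short sum and apply Lemma \ref{twist}, removing the divisor weights by Cauchy--Schwarz against the trivial bound. This gives
$$ \sup_\alpha\Big|\sum_ng(n)e(\alpha n)\Big|\ll N(\log N)^{O(1)-A/2}.$$
Here and in the rest of the proof, the exponents $O(1)$ do not depend on $A$.

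By the divisor bounds of Section \ref{sieve-sec}, each function $v'$ considered so far, including $g$, satisfies $\E_uv'(t+u)^2\ll\log^{O(1)}N$. So $R_{g,v'}\ll\log^{O(1)}N$ pointwise. On the other hand, Plancherel's theorem gives
$$ \E_t|R_{g,v'}(t,t')|^2\ll(\log N)^{O(1)-A}.$$
If $A$ is large in terms of $m$ and $k$, it follows that $\E_{t,t'}|R_{g,v'}|^m=o(1)$. Bilinearity and symmetry complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sample}]
Let $Z_i(n)$ be the number of primes in $n+H_i$, and put $\alpha_i=\eta/(2M_i)\le1$. By Bonferroni's inequality,
$$ 1_{Z_i>0}\ge1-(1-\alpha_i)^{Z_i}\ge\alpha_iZ_i-\alpha_i^2\binom{Z_i}2.$$
For $N<n\le3N$, \eqref{restrict} gives $1_\PP(n+h)\nu(n)\ge\eta'\pi_h(n)$, where $\eta'=\log y/\log(4N)=\eta+o(1)$. Together with \eqref{sandwich}, this shows that on this range
\begin{equation}\label{vi}
\nu\,2^{-1_{Z_i>0}}\le v_i:=\nu-\frac{\alpha_i\eta'}2\sum_{h\in H_i}\pi_h+\frac{\alpha_i^2}2\sum_{T\subset H_i,\ |T|=2}\nu_T^+.
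\end{equation}
Define $\overline{v_i}$ by linearity. By \eqref{integrals}, \eqref{means} and Lemma \ref{rough}, for large $N$,
\begin{equation}\label{vimean}
0<\overline{v_i}\le\bar\nu-\frac{(1-2\eps)\eta^2}4+\frac{\eta^2}{16}+o(1)\le(1-c_0)\bar\nu,\qquad c_0:=\frac{\eta^2}8.
\end{equation}

Fix $m\ge2$, and let $v$ be one of $\nu,v_1,\dots,v_I$. For independent random $u_1,\dots,u_m$, the quantity $\E_t\prod_jv(t+u_j)$ has mean $\E_{t,t'}R_{v,1}^m$ and second moment $\E_{t,t'}R_{v,v}^m$. By Lemma \ref{corr}, these are $\bar v^m+o(1)$ and $\bar v^{2m}+o(1)$. So with probability $1-o(1)$,
\begin{equation}\label{typical}
\E_t\prod_{j\le m}v(t+u_j)=\bar v^m+o(1)\qquad\text{for all }v\in\{\nu,v_1,\dots,v_I\}.
\end{equation}

Let $K$ correspond to $m$ in Maynard's theorem, and choose $K$ values of $u$ independently. With probability $1-o(1)$ they are distinct and every $m$ of them satisfy \eqref{typical}. They are multiples of $W$ and $K\le w$, so they form an admissible set. Hence some \emph{prime-producing} set $\{u_1,\dots,u_m\}$ satisfies \eqref{typical}.

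For this set, let $X_i(t)$ count the $j$ for which $t+u_j$ hits $H_i$. By \eqref{vi}, \eqref{vimean} and \eqref{typical}, for large $N$,
$$ \E_t\Big(\prod_j\nu(t+u_j)\Big)\sum_{i\le I}2^{-X_i(t)}\le2I(1-c_0)^m\,\E_t\prod_j\nu(t+u_j),$$
and the last average is positive. So there is a $t$ with $2^{-X_i(t)}\le2Ie^{-c_0m}$ for every $i$. If $m$ is large in terms of $I$, this gives $X_i(t)\ge c_0m$. The set $S=\{t+u_1,\dots,t+u_m\}$ is prime-producing, lies in $s\ (Q)$, and has $\min S>N$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{An application of the Deshouillers--Iwaniec bound}\label{di-sec}

We use the upper bound linear sieve of level $D_0=N^{3/5-\eps}$ on the primes above $y$. Thus $\lambda_d=\mu(d)$ if $d=p_1\cdots p_j$ with $j\ge0$, $p_1>\dots>p_j>y$, and $p_1\cdots p_{i-1}p_i^3<D_0$ for all odd $i\le j$. Otherwise $\lambda_d=0$. Put
$$ \beta(n)=\sum_{d\mid n}\lambda_d,\qquad G=\sum_d\frac{\lambda_d}d.$$
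Then $0\le\beta(n)\le4^{1/\eta}$ for $1\le n\le3N$, and $\beta=1$ at primes exceeding $N$. The linear sieve \cite[Chapters 11 and 12]{fi} gives $V'\le G\le(2e^{\gamma_0}/3+o(1))V'$, where $V'=\prod_{y<p<D_0^{1/3}}(1-1/p)$. Consequently $\Gamma=e^{-\gamma_0}G$ satisfies
\begin{equation}\label{gamma}
\eta\le\Gamma\le(10/3+O(\eps))\eta.
\end{equation}

We need the following case of \cite[Theorem 12]{di}, in the corrected form given in \cite{bfi}. A bar inside an exponential denotes the inverse modulo the denominator.

\begin{lemma}[Deshouillers--Iwaniec]\label{di}
Let $g$ be smooth and compactly supported in $(0,\infty)^2$, and let $C,D,L,U\ge1/2$. For any complex numbers $\alpha_{n,u}$ and any $\eps'>0$,
$$ \sum_{u\sim U}\sum_{0<n\le L}\alpha_{n,u}\sum_{(c,ud)=1}g\Big(\frac cC,\frac dD\Big)e\Big(\frac{n\overline{ud}}c\Big)\ll_{g,\eps'}(CDLU)^{\eps'}\mathcal J\|\alpha\|_2,$$
where $\mathcal J^2=C(U+L)(C+DU)+C^2D\sqrt{(U+L)U}+D^2LU$.
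\end{lemma}

Fix a smooth function $\psi\ge0$ supported in $[1,2]$, with $\int\psi=1$.

\begin{lemma}[Correlations of the linear sieve]\label{linear}
Let $T\subset H$ with $|T|\le2$. Uniformly for $q\le N^{\eps/10}$ with no prime factor above $y$, and for all $a$,
$$ \sum_{n\equiv a\ (q)}\psi(n/N)\prod_{h\in T}\beta(n+h)=\frac Nq\big(G^{|T|}+O(N^{-\eta})\big).$$
\end{lemma}

\begin{proof}
For $|T|\le1$, direct summation gives an error $O(D_0)$. Let $T=\{h,h'\}$, and put $h_0=h-h'$ and $\delta=\eps/10$. We may replace $\psi(n/N)$ by $\psi((n+h)/N)$ at a total cost of $O(1)$.

Expand over $d_0\mid n+h$ and $c\mid n+h'$. For large $N$ the numbers $q,c,d_0$ are pairwise coprime. Poisson summation gives
$$ \sum_{(c,d_0)=1}\lambda_c\lambda_{d_0}\frac N{qcd_0}\sum_{\ell\in\mathbb Z}\hat\psi\Big(\frac{\ell N}{qcd_0}\Big)e\Big(\frac{\ell(a+h)\overline{cd_0}}q+\frac{\ell h_0\overline{qd_0}}c\Big).$$
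The frequency $\ell=0$ contributes $(N/q)(G^2+O(1/y))$. It suffices to show that the other frequencies contribute $O(N^{1-\eps/2+o(1)})$.

We first factor $\lambda$ in the usual way. Each $d_0=p_1\cdots p_j$ in its support has $p_1\cdots p_{i-1}p_i^2<D_0$ for all $i$. We can therefore distribute $p_1,p_2,\dots$ in turn between two products $r\le N^{1/5}$ and $d\le N^{2/5-\eps}$, putting each prime into $r$ whenever it fits. There are $O(1)$ possibilities for $j$ and for the distribution, each described by $O(1)$ inequalities between monomials in the $p_i$.

Keep the two size restrictions on $r$ and $d$, and separate variables in the other inequalities. For this we use that the condition $u<v$ on positive integers up to $N^2$ is an integral of $(u/v)^{it}$ against a measure of total variation $O(\log N)$. So, at a cost of $\log^{O(1)}N$, we may replace $\lambda_{d_0}$ by the convolution of bounded sequences in $r$ and $d$, supported on integers coprime to $q$.

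Restrict to $c\sim C$, $d\sim D$ and $r\sim R$, where
$$ C\le N^{3/5-\eps},\qquad D\le N^{2/5-\eps},\qquad R\le N^{1/5}.$$
The frequencies with $|\ell|>K:=qCDRN^{\delta-1}$ are negligible, so we may assume that $K\ge1$. Note that $K\le RN^{2\delta-2\eps}$. We have
$$ \frac N{qcdr}\hat\psi\Big(\frac{\ell N}{qcdr}\Big)=\frac1{qr}\int\psi\Big(\frac{xcd}N\Big)e\Big(-\frac{\ell x}{qr}\Big)dx,$$
where only $x\ll N/(CD)$ contribute. After fixing $x$ and the class of $cd$ modulo $q$, it is enough to prove that $\Sigma\ll CDRN^{-\eps/2}$, where
$$ \Sigma=\sum_{\substack{c\sim C,\ d\sim D\\(c,qd)=1}}\Big|\sum_{0<|\ell|\le K}\sum_{\substack{r\sim R\\(r,c)=1}}\gamma_{\ell,r}\,e\Big(\frac{\ell h_0\overline{qdr}}c\Big)\Big|,\qquad|\gamma_{\ell,r}|\le1.$$

Apply Cauchy--Schwarz, insert a smooth majorant in $c,d$, and expand the square. The phase becomes $e(n\overline{ud}/c)$, with $n=h_0(\ell r'-\ell'r)$ and $u=qrr'$. There are $O(N^{o(1)}KR)$ quadruples $(\ell,\ell',r,r')$ with $n=0$.

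Group the other quadruples into coefficients $\alpha_{n,u}$. For given $r,r'$ there are $O(K^2(1+K(r,r')/R))$ solutions of $(\ell_1-\ell_2)r'=(\ell_1'-\ell_2')r$. Since $K\le R$, the divisor bound gives $\|\alpha\|_2\ll N^{o(1)}KR$. Apply Lemma \ref{di} with $U\asymp qR^2$ and $L\ll R^2$, conjugating when $n<0$. Here
$$ \mathcal J^2\ll q^2(C^2R^2+CDR^4+C^2DR^2+D^2R^4)\ll q^2N^{2-3\eps}.$$
Altogether,
$$ \Big(\frac\Sigma{CDR}\Big)^2\ll N^{o(1)}\Big(\frac KR+\frac{K\mathcal J}{CDR}\Big)\ll N^{o(1)}\big(N^{2\delta-2\eps}+N^{3\delta-3\eps/2}\big)\ll N^{-\eps}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Write $\langle v\rangle=\frac WN\sum_{n\equiv s\ (W)}\psi(n/N)v(n)$. By Lemma \ref{linear}, for every short sum $v$ and $|T|\le2$,
\begin{equation}\label{factor}
\Big\langle v(n)\prod_{h\in T}\beta(n+h)\Big\rangle=G^{|T|}\E v+o(1).
\end{equation}
In particular $\langle\nu\rangle=1+O(\eps)$. By \eqref{restrict} and the Bombieri--Vinogradov theorem, for $h\in H_i$,
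$$ \langle1_\PP(n+h)\nu(n)\rangle=\eta\,\E\big(\varrho_y(n+h)\nu_h(n)\big)+o(1)=(1+O(\eps))\eta\theta_i.$$

Let $\mathbf P$ be the probability measure on $s\ (W)$ proportional to $\psi(n/N)\nu(n)$, and let $\mathbf E$ be its expectation. Fix $i$, and put
$$ Z=\sum_{h\in H_i}1_\PP(n+h),\qquad Y=\sum_{h\in H_i}\rho(n+h)\beta(n+h).$$
Then $Z\le Y$ and $\mathbf EZ=(1+O(\eps))\eta M_i$. Since $\beta\ge0$, we obtain from \eqref{sandwich}, \eqref{factor} and Lemma \ref{rough} that
$$ \mathbf EY=(1+O(\eps))\Gamma M_i,\qquad\mathbf EY^2\le(1+O(\eps))\Gamma^2M_i^2+4^{1/\eta}\mathbf EY.$$
By \eqref{sizes} and \eqref{gamma} we have $4^{1/\eta}\le\eps\Gamma M_i$. Hence $\mathbf E(Y-\Gamma M_i)^2=O(\eps)\Gamma^2M_i^2$, and
$$ \mathbf EZ\le\mathbf E(Y1_{Z>0})\le\Gamma M_i\big(\mathbf P(Z>0)+O(\sqrt\eps)\big).$$
With \eqref{gamma} this gives $\mathbf P(Z>0)\ge3/10-O(\sqrt\eps)$, which is at least $c$ if $\eps$ is small enough.
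\end{proof}

This completes the proof of Theorem \ref{periods}.

\section{Relation to the full conjecture}

We finish by justifying the claim made after Corollary \ref{density}. The use of intersectivity to produce a full sumset goes back to \cite{dgjllm}; see also \cite{mrr}.

\begin{proposition}\label{sharp}
If $\delta_j\in(0,1)$ does not tend to zero, then the conclusion of Corollary \ref{density} is equivalent to Conjecture \ref{conj}.
\end{proposition}

\begin{proof}
The conjecture gives a table consisting entirely of primes. Conversely, suppose that the conclusion holds, and that $\delta_j\ge\delta>0$ for infinitely many $j$. Let $\mu$ be a weak limit point of the empirical distributions of $\Pi(a_1),\dots,\Pi(a_n)$. The event $\{A:b_j\in A\}$ has measure at least $\delta_j$. By Fatou's lemma, some point in the support of $\mu$ contains an infinite set $B'$ of the $b_j$. Each finite subset of $B'$ is then contained in $\Pi(a_i)$ for infinitely many $i$.

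Choose $j_1<i_1<j_2<i_2<\dots$ with $b_{j_l}\in B'$ and $b_{j_1},\dots,b_{j_l}\in\Pi(a_{i_l})$. Then $a_{i_l}+b_{j_m}$ is prime for $m\le l$ by construction, and for $m>l$ because $i_l<j_m$.
\end{proof}

\begin{remark}
The argument of Section \ref{walk-sec} also stops short of the conjecture. A directed triangle has no closed walk of length $4$, so the outdegree bound \eqref{outdeg} with $c\le1/3$ cannot by itself show that $4$ is a period. Regular tournaments show in the same way that no $c<1/2$ is enough for the period $2$.
\end{remark}

\end{document}
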